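# The weak-mode phase transition of the dip and the true size of the dip test of unimodality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dip test is calibrated at the uniform distribution, which Hartigan and Hartigan (1985) conjectured to be asymptotically least favourable among all unimodal distributions. We disprove this conjecture and identify the true worst case. Along triangular arrays of flattening densities the dip undergoes a phase transition, beyond which its limit can have heavier tails than in the uniform case. A flat density with a vanishing peak at one end is shown to be asymptotically least favourable, uniformly over all unimodal densities, at every level up to $1/3$. We also determine the limit law of the dip under the uniform distribution. As a consequence, the usual 5% test has asymptotic size at least 29%, and the test of nominal level $\alpha$ has size equivalent to $\frac{8}{3\sqrt3}\sqrt\alpha$ as $\alpha\to0$. Corrected critical values are given.

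## 1. Introduction

A distribution function is unimodal if it is convex up to some point and concave afterwards. Let $\mathbb F_n$ be the empirical distribution function of $n$ independent observations from $F$. The dip is the distance from $\mathbb F_n$ to the unimodal class, and we normalise it as
$$T_n:=2\sqrt n\,\inf_{G\text{ unimodal}}\|\mathbb F_n-G\|_\infty .$$
Two situations are classical. For uniform data, $T_n$ converges in law to a nondegenerate variable $\mathsf D$. For a regular density with a strict mode, $T_n$ tends to zero. Hartigan and Hartigan (1985) conjectured that no unimodal $F$ does worse than the uniform distribution. This would imply
$$\limsup_{n\to\infty}\mathbb P_F(T_n>x)\le \mathbb P(\mathsf D\ge x)\qquad\text{for all }x>0. \tag{1.1}$$
The dip test takes its critical values from the uniform distribution on the strength of this conjecture.

We show that (1.1) fails for every $x$, quantify the failure, and find the calibration that makes the test valid.

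### 1.1. State of the art

Hartigan and Hartigan (1985) proved the uniform limit theorem. They also proved that $T_n\to0$ under conditions on the mode and the tails. Müller and Sawitzki (1991) introduced the excess mass statistic, which equals twice the dip, and Polonik (1995) developed its asymptotic theory.

Later work has mainly regarded the uniform calibration as too conservative. Cheng and Hall (1998, 1999) recalibrated the test for smooth densities with a strict mode or a shoulder; see also Ameijeiras-Alonso, Crujeiras and Rodríguez-Casal (2019). Bounding the dip by a distance between $\mathbb F_n$ and $F$ gives valid but conservative tests (Donoho 1988; Müller and Sawitzki 1991). In practice the law of $\mathsf D$ is taken from simulated tables, or from curves fitted to simulations (Bauer et al. 2023). We know of no earlier proof or disproof of (1.1), and of no formula for the law of $\mathsf D$.

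Tests of *monotonicity* based on the concave majorant are better understood. There the flat case is least favourable (Durot 2003; Carolan and Tebbs 2005), and Balabdaoui and Pitman (2011) computed the law of the limit, which we call $\mathsf M$. These arguments use that the null hypothesis is convex. The unimodal hypothesis is not.

### 1.2. The weak-mode scenario

Our triangular array is modelled on that of Kieffer and Rohde (2025), who study monotone binary regression. They let the regression function flatten at a speed $\delta_n$ and find a phase transition governed by $n\delta_n^2$. In the nearly flat regime they rewrite a global error as the maximum of a partial sum process, which makes its limit accessible.

We carry the flattening over to densities. Fix a unimodal $F$ with a density $f$ vanishing outside $[0,1]$. Draw the $n$-th sample from
$$F^{(n)}(t):=(1-\delta_n)t+\delta_nF(t),\qquad t\in[0,1], \tag{1.2}$$
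where $\delta_n\in[0,1]$ and $\delta_n\to\delta$. We call this the *weak-mode scenario*. The choice $\delta_n=1$ gives samples from $F$ itself. The excess mass supplies a similar representation by maxima of partial sums (Lemma 2.1).

### 1.3. Overview of the results

For nearly flat densities (Section 3):

- We find the limit of $T_n$ in the three regimes $n\delta_n^2\to\infty$, $n\delta_n^2\to\kappa\in(0,\infty)$ and $n\delta_n^2\to0$. The first regime refutes (1.1).
- We give the law of $\mathsf D$ through a Laplace transform, and an explicit series for its tail.

For the worst case over all unimodal densities (Section 4):

- The largest rejection probability at $x$ converges to $\mathbb P(\mathsf M>x)$ whenever $x^2>1.1$. This covers all levels up to $1/3$. For smaller $x$ we determine it only within a factor of two.
- We give a distribution-free bound for every $n$.

Section 2 collects preliminaries, and Section 5 discusses consequences for practice. Sections 6 and 7 contain the two main proofs. The remaining proofs are in the appendix.

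## 2. Notation and preliminaries on the dip

For a function $h$ on an interval and $s\in\mathbb R$, put $h_s(t):=h(t)-st$. For $a\le b$, we call $h_s(b)-h_s(a)$ the *rise* and $h_s(a)-h_s(b)$ the *fall* of $h$ over $[a,b]$ at *level* $s$. Lowering the level increases rises and decreases falls. Define
$$\Pi(h):=\sup_{a\le b\le c\le d}\min\{h(b)-h(a),\,h(b)-h(c),\,h(d)-h(c)\},\qquad D(h):=\sup_s\Pi(h_s),$$
$$M(h):=\sup_s\ \sup_{a\le b\le c}\min\{h_s(b)-h_s(a),\,h_s(b)-h_s(c)\}.$$
Thus $D$ asks for a rise, a fall and another rise at a common level, whereas $M$ asks only for a rise and a fall. Write $h^*$ for the greatest convex minorant of $h$. The following properties are elementary.

**(P1)** $M(h)$ is the greatest height of $h$ above one of its chords. For continuous $h$ it equals $\max(h-h^*)$. Moreover, $D(h)\le\min\{M(h),M(-h)\}$.

**(P2)** $D$ and $M$ are positively homogeneous, invariant under adding affine functions, and 2-Lipschitz in the supremum norm. The reversal $h(t)\mapsto-h(-t)$ preserves $D$ and exchanges $M(h)$ with $M(-h)$.

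**(P3)** Let $g$ be continuous, convex up to some point and concave afterwards. Let $\bar g_1,\bar g_2,\bar g_3$ be its mean slopes over $[a,b]$, $[b,c]$, $[c,d]$. Then $g'\ge\min(\bar g_1,\bar g_3)$ a.e. on $[b,c]$. In particular, $\bar g_2\ge\min(\bar g_1,\bar g_3)$ and $D(g)=0$.

Let $\mathcal U$ be the class of unimodal distribution functions with a density.

**Lemma 2.1.** *If $F\in\mathcal U$ and $n\ge2$, then $T_n=\sqrt n\,D(\mathbb F_n)$ almost surely. The suprema may be restricted to positive levels and to points in the interior of the support.*

Let $\mathbb G_n$ be the uniform empirical process and $W$ a standard Brownian motion on $[0,1]$. Put
$$\mathsf D:=D(W),\qquad\mathsf M:=M(W).$$
By (P2), $W$ may be replaced here by a Brownian bridge. We use three known facts about a Brownian motion $B$ on $[0,t]$.

**(B1)** (Groeneboom 1983; Pitman and Ross 2012.) The minorant $B^*$ consists of countably many linear *faces*. Given $B^*$, the pieces of $B-B^*$ over the faces are independent Brownian excursions; we call their maxima the *heights* of the faces. The lengths of the faces have $k$-point correlation density $(l_1\cdots l_k)^{-1}\mathbf 1\{\sum l_i\le t\}$. If $t$ is replaced by an independent exponential time of rate $q$, the pairs (length, slope) form a Poisson process with intensity $(2\pi l)^{-1/2}e^{-ql-s^2l/2}\,dl\,ds$.

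**(B2)** (Kennedy 1976.) A Brownian excursion of length $l$ exceeds $x$ with probability $K(x/\sqrt l)$, where
$$K(y):=2\sum_{k\ge1}(4k^2y^2-1)e^{-2k^2y^2}.$$

**(B3)** (Denisov 1984, combined with the Cameron–Martin formula.) Let $\nu_l(z):=z(2\pi l^3)^{-1/2}e^{-z^2/(2l)}$ be the first passage density. Fix $s$, and let $a$ minimise $B_s$. Then $(l,A,z):=(t-a,\,-B_s(a),\,B_s(t)-B_s(a))$ has density
$$2\,\nu_{t-l}(A)\,\nu_l(z)\,e^{s(A-z)-s^2t/2}.$$
Given this triple, $B_s-B_s(a)$, read backwards from $t$ to $a$, is a Brownian motion from $z$ conditioned to first hit zero at time $l$.

With $E_1(y):=\int_y^\infty r^{-1}e^{-r}\,dr$, put
$$\Lambda(x):=\sum_{k\ge1}\big\{4e^{-2k^2x^2}-2E_1(2k^2x^2)\big\}.$$

**Lemma 2.2.** *The law of $\mathsf M$ has no atoms, and*
$$\Lambda(x)\{1-\Lambda(\sqrt2x)\}\le\mathbb P(\mathsf M>x)\le\Lambda(x).$$
*In particular, $\mathbb P(\mathsf M>x)\sim4e^{-2x^2}$ as $x\to\infty$.*

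## 3. The nearly flat case

### 3.1. Transition of the limiting distribution

A *plateau* is a maximal interval $J\subset[0,1]$ of positive length on which $f$ is a.e. constant. It is *ascending* if $f$ is larger immediately to its right, *descending* if $f$ is larger immediately to its left, and *modal* otherwise. Let $p_J$ be the mass of $J$ under $F^{(\infty)}(t):=(1-\delta)t+\delta F(t)$.

**Theorem 3.1.** *In the weak-mode scenario, the following hold.*

*(i) (Slow regime) If $n\delta_n^2\to\infty$, then*
$$T_n\longrightarrow_{\mathcal L}\ \sup_J\sqrt{p_J}\,\xi_J .$$
*The supremum runs over all plateaus and is zero if there are none. The $\xi_J$ are independent, distributed as $\mathsf D$ if $J$ is modal and as $\mathsf M$ otherwise.*

*(ii) (Intermediate regime) If $n\delta_n^2\to\kappa\in(0,\infty)$, then $T_n\to_{\mathcal L}D(W+\sqrt\kappa F)$.*

*(iii) (Fast regime) If $n\delta_n^2\to0$, then $T_n\to_{\mathcal L}\mathsf D$.*

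*The law in (ii) tends to the law in (iii) as $\kappa\to0$, and to the law in (i) with $\delta=0$ as $\kappa\to\infty$.*

The proof is given in Section A.3. The appearance of $\mathsf M$ has a simple explanation. Under the uniform distribution, noise alone must produce two peaks and the trough between them. Next to a true mode, one of the two peaks is already present.

**Corollary 3.2.** *For every $x>0$ there is a unimodal two-step density for which*
$$\liminf_{n\to\infty}\mathbb P(T_n>x)>\mathbb P(\mathsf D\ge x).$$
*Hence the uniform distribution is not asymptotically least favourable.*

### 3.2. The law in the flat case

For $q,x>0$ and $s\in\mathbb R$, put $\gamma:=\sqrt{2q+s^2}$ and
$$\omega(s):=\frac{\gamma x\cosh\gamma x-\sinh\gamma x}{2\gamma\sinh^2\gamma x},\qquad\beta(s):=\frac{x}{\sinh^2\gamma x}-\frac{\coth\gamma x-1}{\gamma}.$$
With $\theta_j:=2j(j+1)x^2$ and $\mu_j:=(2j+1)^2/\{2j(j+1)\}$, put
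$$N(x):=\frac23\sum_{j\ge1}j(j+1)\Big\{\Big(\mu_j^2+\frac{2\mu_j^2-6\mu_j+3}{\theta_j}\Big)e^{-\theta_j}-3E_1(\theta_j)\Big\}.$$

**Theorem 3.3.** *(i) For all $q,x>0$,*
$$\int_0^\infty e^{-qt}\,\mathbb P(\sqrt t\,\mathsf D\le x)\,dt=\frac1{q^2}\int_{\mathbb R}(\gamma+s)^2\,\omega(s)\exp\Big(-sx-2\int_{-\infty}^s\beta(r)\,dr\Big)ds.$$

*(ii) For all $x>0$, $\mathbb P(\mathsf D>x)\le N(x)$. For $x\ge1$, $\mathbb P(\mathsf D>x)\ge N(x)-Cxe^{-8x^2}$ with an absolute constant $C$. In particular,*
$$\mathbb P(\mathsf D>x)\sim\tfrac{27}4e^{-4x^2}\qquad(x\to\infty).$$

The proof is given in Section 7. Part (i) determines the law of $\mathsf D$. Part (ii) is the practical form: the first term of $N$ is
$$\Big(\frac{27}4-\frac1{8x^2}\Big)e^{-4x^2}-4E_1(4x^2),$$
and the other terms add up to $O(e^{-12x^2})$.

## 4. The worst case

Theorem 3.1 treats one shape at a time. The size of a test is a supremum over the whole null hypothesis, in which the shape may change with $n$.

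**Theorem 4.1.** *(i) For all $n\ge2$, $F\in\mathcal U$ and $x>0$,*
$$\mathbb P_F(T_n>x)\le\mathbb P\big(\max\{M(\mathbb G_n),M(-\mathbb G_n)\}>x\big).$$

*(ii) For every $x>0$, all limit points of $\sup_{F\in\mathcal U}\mathbb P_F(T_n>x)$ lie between $\mathbb P(\mathsf M>x)$ and $2\,\mathbb P(\mathsf M>x)$. If $x^2>1.1$, then*
$$\lim_{n\to\infty}\ \sup_{F\in\mathcal U}\mathbb P_F(T_n>x)=\mathbb P(\mathsf M>x).$$
*This value is approached by two-step densities whose higher step has vanishing mass.*

*Preview of the proof.* Cut the quantile scale at the true mode. The fall of a rise–fall–rise pattern then lies to the left of the cut, to the right of it, or across it. The first two cases are comparable with tests of monotonicity. The third has no such counterpart and causes the factor two. To remove this factor, we show that a fall across the cut is less likely than the additional rise–fall patterns created by gluing the two sides into one Brownian path. The complete proof is in Section 6.

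Let $x_{n,\alpha}$ be the $(1-\alpha)$-quantile of $T_n$ for uniform data, and let $x_\alpha$ be that of $\mathsf D$. The asymptotic size of the classical test is
$$S(\alpha):=\liminf_{n\to\infty}\ \sup_{F\in\mathcal U}\mathbb P_F(T_n>x_{n,\alpha}).$$

**Corollary 4.2.** *For every $\alpha\in(0,1)$, we have $S(\alpha)\ge\mathbb P(\mathsf M>x_\alpha)>\alpha$. The first inequality is an equality if $x_\alpha^2>1.1$. As $\alpha\to0$,*
$$S(\alpha)\sim\frac8{3\sqrt3}\sqrt\alpha .$$

## 5. Further statistical implications and open problems

**A valid dip test.** Lemma 2.2 gives $\mathbb P(\mathsf M>1.05)>1/3$. Hence, for $\alpha\le1/3$, rejecting when $T_n$ exceeds the $(1-\alpha)$-quantile of $\mathsf M$ has asymptotic size exactly $\alpha$. No smaller constant critical value is valid. The test remains consistent against every fixed non-unimodal distribution.

The table is obtained by evaluating $N$ and $\Lambda$, without simulation. Critical values for the dip itself follow on dividing by $2\sqrt n$.

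| Nominal level $\alpha$ | 0.05 | 0.01 | 0.001 |
|---|---|---|---|
| Classical critical value $x_\alpha$, at most | 1.10 | 1.27 | 1.48 |
| Size $S(\alpha)$ of the classical test, at least | 0.29 | 0.138 | 0.045 |
| Asymptotically valid critical value | 1.463 | 1.720 | 2.030 |

**When the classical calibration fails.** Take any two-step density with 95% of its mass on the lower step. By Theorem 3.1(i), the classical 5% test rejects it with limiting probability above $1/4$.

For a fixed, compactly supported density without ascending or descending plateaus, the classical test is asymptotically valid. This validity is not uniform. For each $n$, smooth strictly unimodal densities approximate the two-step density in total variation and so have nearly the same rejection probability.

**Open problems.** We expect the equality in Theorem 4.1(ii) to hold for all $x>0$, but our proof does not reach $x^2\le1.1$. The exact least favourable distribution for finite $n$ is also open.

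## 6. Proof of Theorem 4.1

For $p\in[0,1]$, let $\mathcal G_p$ be the class of continuous functions on $(0,1)$ that are convex on $(0,p]$ and concave on $[p,1)$. Define
$$\Gamma_p(h):=\sup_{g\in\mathcal G_p}\Pi(h+g).$$
Like $D$, this functional is 2-Lipschitz and invariant under adding affine functions.

Let $F\in\mathcal U$ have quantile function $Q$, and let $p$ be the value of $F$ at a mode. For $\lambda>0$, the function $g(u)=\sqrt n\{u-\lambda Q(u)\}$ belongs to $\mathcal G_p$. With $u=F(t)$ we have $\sqrt n\{\mathbb F_n(t)-\lambda t\}=\mathbb G_n(u)+g(u)$. Lemma 2.1 therefore gives
$$T_n\le\Gamma_p(\mathbb G_n). \tag{6.1}$$

Suppose $\Pi(h+g)>x$, realised at $a<b<c<d$. If $\bar g_1\le\bar g_2$, then at level $-\bar g_1$ the function $h$ rises over $[a,b]$ and falls over $[b,c]$, both by more than $x$. Hence
$$\bar g_1\le\bar g_2\ \Longrightarrow\ M(h|_{[a,c]})>x,\qquad\text{and likewise}\qquad\bar g_3\le\bar g_2\ \Longrightarrow\ M(-h|_{[b,d]})>x. \tag{6.2}$$
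By (P3), one of the two premises holds. So $\Gamma_p(h)\le\max\{M(h),M(-h)\}$, and (i) follows.

Part (i) and Donsker's theorem give the upper bound $2\,\mathbb P(\mathsf M>x)$ in (ii). A two-step density with mass $p$ on its lower step has $\liminf\mathbb P(T_n>x)\ge\mathbb P(\sqrt p\,\mathsf M>x)$, by Theorem 3.1(i). Letting $p\to1$ gives the lower bound.

For the sharp upper bound, it suffices to prove
$$\mathbb P(\Gamma_p(W)\le x)\ge\mathbb P(\mathsf M\le x)\qquad\text{for all }p\in[0,1]\text{ and }x^2\ge1.1. \tag{6.3}$$
Indeed, couple $\mathbb G_n$ with a Brownian bridge so that their uniform distance tends to zero in probability. Then (6.1) and (6.3) give, for $x^2>1.1$ and small $\varepsilon>0$,
$$\sup_{F\in\mathcal U}\mathbb P_F(T_n>x)\le\mathbb P(\mathsf M>x-\varepsilon)+o(1),$$
and $\mathsf M$ has no atoms.

For $p\in\{0,1\}$, (6.3) follows from (6.2). Let $0<p<1$, and put $m:=\min(p,1-p)$ and $u:=1-m$. The proof of (6.3) is divided into five claims.

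**Further notation.** For continuous $h$ on $[0,t]$, let
$$Y(h):=\sup\{h_s(b)-h_s(t):\ s\in\mathbb R,\ 0\le a<b\le t,\ h_s(b)-h_s(a)=x\}.$$
This is the largest fall to the right endpoint that directly follows a rise of size $x$. It is invariant under adding affine functions, and $Y(h)\ge0$. If $M(h)\le x$, then no rise of size $x$ is directly followed by a larger fall at the same level, since otherwise we could lower the level slightly. In that case $Y(h)\le x$.

Write $W^u:=W|_{[0,u]}$ and $B(t):=W(u+t)-W(u)$ for $t\in[0,m]$. Define
$$V:=\sup_{0\le t\le m}\Big\{W(u)-\frac u{u+t}W(u+t)\Big\},$$
and, for $w\in[0,x]$,
$$G(w):=\mathbb P(M(B)\le x,\ Y(B)\le w),\qquad H(w):=\mathbb P(M(B)\le x,\ V\le w).$$

**Claim I.** $\mathbb P(\Gamma_p(W)\le x)\ge\mathbb E\big[\mathbf 1\{M(W^u)\le x\}\,G(x-Y(W^u))\big]$.

*Proof.* Let $W^{(1)}:=W|_{[0,p]}$ and $W^{(2)}(t):=W(1)-W(1-t)$ for $t\le1-p$. These are independent Brownian motions. Suppose $\Pi(W+g)>x$ for some $g\in\mathcal G_p$, realised at $a<b<c<d$.

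If $c\le p$, then $M(W^{(1)})>x$ by (6.2). If $b\ge p$, then $M(W^{(2)})>x$.

If $b<p<c$, the mean slope of $g$ over $[b,p]$ is at least $\bar g_1$. At level $-\bar g_1$, the path $W$ therefore rises by more than $x$ over $[a,b]$ and falls by at least $(W+g)(b)-(W+g)(p)$ over $[b,p]$. Raising the level until the rise equals $x$ only increases the fall. Hence
$$Y(W^{(1)})\ge(W+g)(b)-(W+g)(p),\qquad\text{and likewise}\qquad Y(W^{(2)})\ge(W+g)(p)-(W+g)(c).$$
The two right-hand sides add up to more than $x$.

Thus $\Gamma_p(W)\le x$ whenever $M(W^{(1)})\le x$, $M(W^{(2)})\le x$ and $Y(W^{(1)})+Y(W^{(2)})\le x$. Conditioning on the longer piece gives the claim. ∎

**Claim II.** $\mathbb P(\mathsf M\le x)\le\mathbb E\big[\mathbf 1\{M(W^u)\le x\}\,H(x-Y(W^u))\big]$.

*Proof.* Suppose $M(W)\le x$. For $b\in(0,u]$, let $s$ be the largest level at which a rise of size $x$ ends at $b$, and put $y:=W_s(b)-W_s(u)$. The supremum of $y$ over $b$ is $Y(W^u)$.

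By maximality of $s$, we have $W_s(b)-W_s(0)\le x$, which can be rewritten as
$$s\ge\frac{W(u)-(x-y)}u .$$
Since $M(W)\le x$, we also have $W_s(b)-W_s(u+t)\le x$ for all $t\in[0,m]$, that is,
$$W(u)-W(u+t)+st\le x-y.$$
Inserting the lower bound on $s$ and dividing by $1+t/u$ gives $V\le x-y$. Hence $V\le x-Y(W^u)$.

Clearly also $M(W^u)\le x$ and $M(B)\le x$. The pair $(M(W^u),Y(W^u))$ depends only on the bridge of $W$ over $[0,u]$, which is independent of $(W(u),B)$. The claim follows. ∎

It remains to show that $H\le G$ on $[0,x]$.

**Further notation.** Put $\xi:=x/\sqrt m$, $v:=w/\sqrt m\in[0,\xi]$ and
$$\psi(v):=(1+v/\xi)e^{-2\xi v}.$$
Since $m\le1/2$, we have $\xi^2\ge2.2$. Each term of the series for $y^2K(y)$ is decreasing for $y^2\ge2.2$. If $l_j$ are the lengths of the faces of $B^*$, then (B1) and (B2) give
$$\mathbb P(\text{some face is higher than }x\mid B^*)\le\sum_jK(x/\sqrt{l_j})\le\sum_j\frac{l_j}mK(\xi)\le K(\sqrt{2.2})<\frac15. \tag{6.4}$$

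**Claim III.** $H(w)\le\min\{\operatorname{erf}(v),\ \mathbb P(M(B)\le x)-\frac45\operatorname{erfc}(v)\}$.

*Proof.* By time inversion, $V$ is the maximum of a Brownian motion run for time $u^2(1/u-1)=um\ge m/2$. Therefore $\mathbb P(V\le w)\le\operatorname{erf}(v)$, which gives the first bound.

The event $\{V\le w\}$ says that $B$ stays above a line determined by $W(u)$. It thus depends only on $(W(u),B^*)$. By (6.4),
$$\mathbb P(M(B)\le x,\ V>w)\ge\tfrac45\,\mathbb P(V>w)\ge\tfrac45\operatorname{erfc}(v),$$
which gives the second bound. ∎

**Claim IV.** For almost every $w\in(0,x)$, $G(w)\ge\max\{\frac45(1-\psi(v)),\ \mathbb P(M(B)\le x)-\psi(v)\}$.

*Proof.* Let $a_s$ be the last minimiser of $B_s$, and put $Z(s):=B_s(m)-B_s(a_s)$. The function $Z$ is convex and decreases from $\infty$ to $0$, with $Z'(s)=-(m-a_s)$ a.e.

Put $z:=x-w$, let $s$ solve $Z(s)=z$, and write $a:=a_s$. Both $s$ and $a$ are determined by $B^*$. Consider the events
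$$L_z:=\{B_s\le B_s(a)+x\text{ on }[a,m]\},\qquad L_z':=\{\text{no face left of }a\text{ is higher than }x\}.$$
Let $\phi$ equal $B^*$ on $[0,a]$ and continue linearly with slope $s$. Then $\phi$ is convex and $\phi(m)=B(m)-z$. On $L_z\cap L_z'$ we have $\phi\le B\le\phi+x$, so $M(B)\le x$.

On the same event, suppose $B$ rises by $x$ over $[a',b']$ at a level $r$. Then $\phi_r(b')\ge\phi_r(a')$, and convexity gives $\phi_r(m)\ge\phi_r(b')\ge B_r(b')-x$. Hence $Y(B)\le x-z=w$, and so $G(w)\ge\mathbb P(L_z\cap L_z')$.

Given $B^*$, the two events depend on different excursions and are independent. Also $L_z'\supset\{M(B)\le x\}$. With (6.4),
$$G(w)\ge\max\big\{\tfrac45\mathbb P(L_z),\ \mathbb P(M(B)\le x)-\mathbb P(L_z^c)\big\}.$$

It remains to show that $\mathbb P(L_z^c)\le\psi(v)$ for a.e. $z$. For measurable $\chi\ge0$, the substitution $z=Z(s)$ gives
$$\int_0^x\chi(z)\,\mathbb P(L_z^c)\,dz=\int_{\mathbb R}\mathbb E\Big[\chi(Z(s))\,(m-a_s)\,\mathbf 1\Big\{Z(s)<x<\max_{[a_s,m]}B_s-B_s(a_s)\Big\}\Big]ds.$$
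For a Brownian motion from $z$ that visits $x$ before $0$, the hitting time of $0$ has density at most
$$\big(\nu_\cdot(x-z)*\nu_\cdot(x)\big)(l)=\nu_l(y),\qquad y:=2x-z.$$
By (B3), for a.e. $z$,
$$\mathbb P(L_z^c)\le2\int_0^\infty\Big(\int_0^ml\,\nu_l(y)\,\nu_{m-l}(A)\,dl\Big)\Big(\int_{\mathbb R}e^{s(A-z)-s^2m/2}\,ds\Big)dA.$$
The first bracket equals $y(2\pi m)^{-1/2}e^{-(A+y)^2/(2m)}$, and the second equals $(2\pi/m)^{1/2}e^{(A-z)^2/(2m)}$. Therefore
$$\mathbb P(L_z^c)\le\frac{2y}{y+z}\,e^{-(y^2-z^2)/(2m)}=\Big(1+\frac wx\Big)e^{-2xw/m}=\psi(v).\qquad∎$$

**Claim V.** We have $\operatorname{erf}(v)\le\frac45(1-\psi(v))$ on $[0,\frac13]$, and $\psi(v)\le\frac45\operatorname{erfc}(v)$ on $[\frac13,\xi]$.

*Proof.* The value $\psi(1/3)$ decreases in $\xi$ and is below $0.46$ at $\xi^2=2.2$. Since $\psi$ is convex and $\psi(0)=1$, on $[0,1/3]$ we obtain
$$\tfrac45(1-\psi(v))\ge1.29\,v\ge2v/\sqrt\pi\ge\operatorname{erf}(v).$$

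Next, $(\log\psi)''\ge-1/2$. The function $(-\log\operatorname{erfc})''$ equals $4/\pi$ at zero and is increasing, because the normal hazard rate is convex (Sampford 1953). So $\log(\psi/\operatorname{erfc})$ is convex, and it suffices to check the second inequality at the endpoints.

At $v=1/3$, we have $\frac45\operatorname{erfc}(1/3)>0.49>\psi(1/3)$. At $v=\xi$, the standard bound $\operatorname{erfc}(\xi)\ge2e^{-\xi^2}/\{\sqrt\pi(\xi+\sqrt{\xi^2+2})\}$ gives
$$\frac{\psi(\xi)}{\operatorname{erfc}(\xi)}\le\sqrt\pi\,\big(\xi+\sqrt{\xi^2+2}\big)e^{-\xi^2}.$$
The right-hand side decreases for $\xi\ge1$ and is below $0.7$ at $\xi^2=2.2$. ∎

**Conclusion.** Claims III–V give $H(w)\le G(w)$ for a.e. $w\in(0,x)$. Both functions are right-continuous, so the inequality holds on $[0,x)$. At $w=x$ we have $G(x)=\mathbb P(M(B)\le x)\ge H(x)$. Claims I and II now yield (6.3). ∎

## 7. Proof of Theorem 3.3

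Let $W$ now run on $[0,t]$, so that $D(W)$ has the law of $\sqrt t\,\mathsf D$. Throughout, $\chi\ge0$ is a measurable test function. We put $\rho:=\gamma/\sinh\gamma x$ and record that
$$\omega(s)=\int_0^x\frac{\sinh\gamma z\,\sinh\gamma(x-z)}{\sinh^2\gamma x}\,dz=-\frac12\,\partial_q\rho. \tag{7.1}$$

Part (i) uses the splitting into a convex part, a modal interval and a concave part that underlies the algorithm of Hartigan and Hartigan (1985). It extends the Poisson computation of Balabdaoui and Pitman (2011).

Let $R(s)$ be the largest rise of $W$ at level $s$, attained over $[a_s,b_s]$. The function $R$ is convex and decreases from $\infty$ to $0$, with $R'(s)=-(b_s-a_s)$ a.e.

**Claim I.** Let $R(s)=x$, $a=a_s$ and $b=b_s$. Then $D(W)\le x$ if and only if $M(W|_{[0,a]})\le x$ and $M(-W|_{[b,t]})\le x$.

*Proof.* We have $W_s(a)=\min_{[0,b]}W_s$ and $W_s(b)=\max_{[a,t]}W_s$. So the convex minorant of $W|_{[0,a]}$ and the concave majorant of $W|_{[b,t]}$ have slopes at most $s$.

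Raise the minorant by $x/2$, lower the majorant by $x/2$, and join them linearly. The joining piece has slope $s$, so the resulting function $\phi$ is convex and then concave. If both conditions hold, then $\|W-\phi\|_\infty\le x/2$. By (P2) and (P3), $D(W)\le x$.

Conversely, suppose a face $[a',c']$ of the minorant has slope $r\le s$ and height above $x$. Then $r<s$, since $R(s)=x$. At level $r$, the face contains a rise and a fall larger than $x$. As $W_r(c')\le W_r(a)$, the rise over $[c',b]$ is at least $x+(s-r)(b-a)>x$. Hence $D(W)>x$. The other side is symmetric. ∎

**Proof of (i).** Substituting $x=R(s)$ and writing $b_s-a_s$ as an integral, we get
$$\int\chi(x)\,\mathbf 1\{D(W)\le x\}\,dx=\int_{\mathbb R}\int_0^t\chi(R(s))\,\mathbf 1\{a_s<m<b_s,\ D(W)\le R(s)\}\,dm\,ds. \tag{7.2}$$
Fix $s$ and $m$. Split $W$ into the independent Brownian motions $W|_{[0,m]}$ and $r\mapsto W(t)-W(t-r)$, $r\le t-m$.

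For such a piece $B$, let $a$ minimise $B_s$ and let $Z$ be the terminal value of $B_s-B_s(a)$. Call $B$ *$x$-good* if no face left of $a$ is higher than $x$ and $B_s\le B_s(a)+x$ to the right of $a$.

Let $x$ be the sum of the two values of $Z$. If both pieces are $x$-good, then no rise at level $s$ exceeds $x$, so $R(s)=x$. With Claim I, it follows that a.s. the indicator in (7.2) equals one exactly when both pieces are $x$-good.

Now give a piece an independent exponential length of rate $q$. The faces left of $a$ are those with slope below $s$. By (B1) they are independent of the other faces. Those higher than $x$ have slopes $r$ forming a Poisson process with intensity
$$\int_0^\infty K(x/\sqrt l)\,\frac{e^{-ql-r^2l/2}}{\sqrt{2\pi l}}\,dl=2\sum_{k\ge1}\Big(2kx-\frac1{\gamma(r)}\Big)e^{-2k\gamma(r)x}=\beta(r).$$
By (B3) and the two-sided exit formula for Brownian motion,
$$\mathbb P\big(Z\in dz,\ B_s\le B_s(a)+x\text{ after }a\big)=(\gamma+s)\,e^{-sz}\,\frac{\sinh\gamma(x-z)}{\sinh\gamma x}\,dz.$$

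Take expectations in (7.2) and then the Laplace transform in $t$. The integral over $m$ is a convolution, so the transform factorises over the two pieces. Each piece contributes $q^{-1}\exp(-\int_{-\infty}^s\beta)$ times the last display, one at $z$ and the other at $x-z$. Integrating over $z$ with (7.1) proves (i) for a.e. $x$. The left-hand side of (i) is monotone in $x$ and the right-hand side is continuous, so (i) holds for all $x$. ∎

**Further notation.** A *valley* of size $x$ at level $s$ is a quadruple $a<b<c<d$ in $[0,t]$ such that
$$W_s(b)=W_s(d)=W_s(a)+x=W_s(c)+x,$$
and $W_s$ stays between these two heights on $[a,d]$. We take $a$ as the last visit to the lower height before $b$, and $d$ as the first visit to the upper height after $c$. A valley is *isolated* if $W_s$ has no fall of size at least $x$ within $[0,a]$ or within $[d,t]$.

Put $\bar\pi(s):=\sup_{r\le s}\Pi(W_r)$. This function is Lipschitz and increases from $0$ to $D(W)$. Hence
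$$\int\chi(x)\,\mathbf 1\{D(W)>x\}\,dx=\int_{\mathbb R}\chi(\bar\pi(s))\,\bar\pi'(s)\,ds. \tag{7.3}$$

**Claim II.** Almost surely, for a.e. $s$,
$$\sum_{\text{isolated valleys}}\chi(x)(c-b)\ \le\ \chi(\bar\pi(s))\,\bar\pi'(s)\ \le\ \sum_{\text{valleys}}\chi(x)(c-b),$$
where the sums run over valleys at level $s$ and $x$ denotes their size.

*Proof.* Suppose $\bar\pi'(s)>0$, and put $x:=\bar\pi(s)$. Then $\Pi(W_s)=x$, and $\Pi(W_r)<x$ for all $r<s$. In any quadruple attaining $\Pi(W_s)$ the fall equals $x$ exactly, since otherwise we could lower the level slightly.

It follows that $b$ maximises $W_s$ on $[a,c]$ and $c$ minimises it on $[b,d]$. After moving $a$ and $d$ inwards, the quadruple is a valley. Lowering the level by $\varepsilon$ gives $\bar\pi(s-\varepsilon)\ge x-\varepsilon(c-b)$. So $\bar\pi'(s)\le c-b$, which proves the second inequality.

For the first, let $\Phi(r)$ be the largest fall of $W$ at level $r$. This function is convex and increasing, and $\bar\pi\le\Phi$. Consider an isolated valley of size $x$ at level $s$. Recall that $W_s(a)$ is the minimum and $W_s(d)$ the maximum of $W_s$ on $[a,d]$.

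A fall that starts before $a$ and ends in $[a,d]$ is at most the fall to $a$, hence below $x$. The same holds symmetrically at $d$. A fall across all of $[a,d]$ is the sum of two falls below $x$ and the term $-x$, so it is also below $x$.

Thus $\Phi(s)=x=\bar\pi(s)$. Where both derivatives exist, $\bar\pi'(s)=\Phi'(s)=c-b$. For fixed $s$ the largest fall is a.s. attained only once, so there is at most one isolated valley. ∎

**Claim III.** There are functions $N_t(x)$ and $\Delta_t(x)$, continuous and nondecreasing in $t$, such that for each $t$ and a.e. $x$,
$$N_t(x)-\Delta_t(x)\le\mathbb P(\sqrt t\,\mathsf D>x)\le N_t(x).$$
Their Laplace transforms in $t$ satisfy
$$\hat N(q)=\frac1{q^2}\int_{\mathbb R}e^{-sx}\rho^2\omega\,ds,\qquad\hat\Delta(q)\le\frac2{q^3}\int_{\mathbb R}\gamma\,\rho^3\omega\,ds.$$

*Proof.* In Claim II, write $c-b=\int_0^t\mathbf 1\{b<m<c\}\,dm$, and fix $s$ and $m$. The processes
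$$r\mapsto W_s(m-r)-W_s(m)\qquad\text{and}\qquad r\mapsto W_s(m)-W_s(m+r)$$
are independent Brownian motions with drift $s$.

A valley with $b<m<c$ corresponds to a pair of excursions of these processes below their running maxima. If the excursions start at heights $z$ and $z'$, the size of the valley is $x=z+z'$. The first process must reach $z$ before $-z'$, and its excursion must reach depth $x$ within the available time. The same holds for the second process with $z$ and $z'$ exchanged.

Apply the compensation formula of excursion theory to each process in turn. In the Laplace transform with respect to the available time, the first process contributes
$$e^{sz}\,\frac{\sinh\gamma z'}{\sinh\gamma x}\cdot e^{-sx}\rho\,dz\cdot\frac1q .$$
The three factors belong to the passage to $z$, the excursion down to depth $x$, and the unconstrained remaining time. Multiply by the corresponding expression for the second process and integrate over $z+z'=x$ using (7.1). This gives $\hat N$.

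By the strong Markov property, the two remaining pieces are unconstrained Brownian paths. To count the valleys that are not isolated, we multiply the transform by at most $2\,\mathbb Ee^{-q\tau}$. Here $\tau$ is the first time at which $W_s$ has completed a fall of size $x$. By the formula of Taylor (1975), and since $\gamma+s=2q/(\gamma-s)\ge q/\gamma$,
$$\mathbb Ee^{-q\tau}=\frac{\rho\,e^{sx}}{\gamma\coth\gamma x+s}\le\frac{\gamma\rho\,e^{sx}}q .$$
This gives the bound on $\hat\Delta$. The factor $q^{-2}$ shows that both functions are twofold integrals of positive measures in $t$, hence continuous and nondecreasing. The inequalities follow from (7.3) and Claim II. ∎

**Proof of (ii).** By (7.1), $\rho^2\omega=-\frac16\partial_q\rho^3$. Moreover,
$$\rho^3=4\gamma^3\sum_{j\ge1}j(j+1)e^{-(2j+1)\gamma x}.$$
Let $\mathrm{He}_4(y):=y^4-6y^2+3$. The function $\gamma^3e^{-\gamma y}$ of $q$ is the Laplace transform of
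$$r\mapsto(2\pi)^{-1/2}\,r^{-5/2}\,\mathrm{He}_4(y/\sqrt r)\,e^{-y^2/(2r)-s^2r/2}.$$
The operator $-\partial_q$ multiplies this function by $r$. Integration against $e^{-sx}ds$ replaces $e^{-s^2r/2}$ by $(2\pi/r)^{1/2}e^{x^2/(2r)}$. The factor $q^{-2}$ integrates twice in time. Thus
$$N_1(x)=\frac23\sum_{j\ge1}j(j+1)\int_0^1\frac{1-r}{r^2}\,\mathrm{He}_4\Big(\frac{(2j+1)x}{\sqrt r}\Big)e^{-\theta_j/r}\,dr.$$
Substituting $r\mapsto1/r$ and integrating shows that $N_1=N$.

Now let $x\ge1$ and $q=8x^2$. Then $\gamma\ge4x$, so $\rho\le C\gamma e^{-\gamma x}$ and $\omega\le Cxe^{-\gamma x}$. By monotonicity in $t$,
$$\Delta_1(x)\le qe^q\,\hat\Delta(q)\le Cx^{-3}e^{8x^2}\int_{\mathbb R}\gamma^4e^{-4\gamma x}\,ds\le Cxe^{-8x^2}.$$
The bounds in (ii) therefore hold for a.e. $x$. They extend to all $x$ because they are continuous and $\mathbb P(\mathsf D>x)$ is monotone. ∎

## Appendix A. Remaining proofs

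### A.1. Proof of Lemma 2.1

Write $\mathbb F_n(I)$ for the empirical mass of an interval $I$. Let $\mathcal E_k(\lambda)$ be the supremum of $\sum_j\{\mathbb F_n(I_j)-\lambda|I_j|\}$ over at most $k$ disjoint intervals. For a sample without ties, twice the dip equals
$$\sup_{\lambda>0}\{\mathcal E_2(\lambda)-\mathcal E_1(\lambda)\}$$
(Müller and Sawitzki 1991; Cheng and Hall 1998). We show that $\mathcal E_2(\lambda)-\mathcal E_1(\lambda)=\Pi((\mathbb F_n)_\lambda)$.

Compare a pair of intervals $(a,b]$, $(c,d]$ with each of the single intervals $(a,b]$, $(c,d]$ and $(a,d]$. This gives "$\le$".

Conversely, fix $a\le b\le c\le d$. Any interval either contains $(b,c]$, which can then be cut out, or misses one of $(a,b]$ and $(c,d]$, which can then be added. The gain is at least the minimum in the definition of $\Pi$. This gives "$\ge$".

At levels $\lambda\le0$ there are no positive falls. At positive levels, extending a rise outside the support only decreases it. ∎

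### A.2. Proof of Lemma 2.2

By (P1), $\mathsf M$ is the greatest height of a face. Given $W^*$, each height has a continuous law, so $\mathsf M$ has no atoms.

Let $\mathcal K$ be the number of faces higher than $x$. By (B1) and (B2),
$$\mathbb E\mathcal K=\int_0^1K(x/\sqrt l)\,\frac{dl}l=\Lambda(x).$$
Of any two faces, the shorter has length at most $1/2$. Hence $\mathbb E\binom{\mathcal K}2\le\Lambda(x)\Lambda(\sqrt2x)$. The Bonferroni inequalities complete the proof. ∎

### A.3. Proof of Theorem 3.1

For a continuous $h$ on $[0,1]$ and a plateau $J$, define $\mu_J(h)$ as $M(h|_J)$, $M(-h|_J)$ or $D(h|_J)$, according as $J$ is ascending, descending or modal.

**Lemma A.1.** *As $L\to\infty$, $D(h+LF)\to\sup_J\mu_J(h)$.*

*Proof. Lower bound.* For a modal plateau the bound is immediate from (P2). Let $J$ be ascending, with $f=\lambda$ on $J$. A rise and a fall of $h$ in $J$ at level $s$ are a rise and a fall of $h+LF$ at level $s+L\lambda$. At this level, the subsequent rise to a fixed point just right of $J$ tends to infinity. Descending plateaus are symmetric.

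*Upper bound.* Suppose $D(h+LF)>x>0$ along a sequence $L\to\infty$, realised at $t_0<t_1<t_2<t_3$ and level $s$. We pass to subsequences freely, so that $t_i\to\tau_i$. Let $\bar f_i$ be the mean of $f$ over $[t_{i-1},t_i]$, and put $\sigma_i:=s-L\bar f_i$. Over the three intervals, $h$ rises, falls and rises by more than $x$, at the levels $\sigma_1$, $\sigma_2$ and $\sigma_3$ respectively.

We use the following observation. If $\bar f_1\le\bar f_2$, then $\sigma_2\le\sigma_1$, and $h(t_1)$ lies more than $x$ above the chord over $[t_0,t_2]$. Uniform continuity of $h$ forces $\tau_0<\tau_1<\tau_2$. Then $\sigma_1$ is bounded above and $\sigma_2$ is bounded below, so
$$\bar f_2-\bar f_1=(\sigma_1-\sigma_2)/L\to0.$$
The mirrored statement holds if $\bar f_3\le\bar f_2$.

By reversal we may assume $\bar f_1\le\bar f_3$. By (P3), $f\ge\bar f_1$ a.e. on $[t_1,t_2]$, so the observation applies. Let $\lambda$ be the common limit of $\bar f_1$ and $\bar f_2$. On $[\tau_1,\tau_2]$ the density is a.e. at least $\lambda$ and has mean $\lambda$. So this interval lies in a plateau $J$ of height $\lambda$.

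If $J$ is ascending or modal, then $f\le\lambda$ a.e. to its left. The mean of $f$ over $[\tau_0,\tau_1]$ is $\lambda$, so $[\tau_0,\tau_2]\subset J$ and $M(h|_J)\ge x$. This settles the ascending case.

Suppose $J$ is descending or modal. In the descending case, $f>\lambda$ just left of $J$. In the modal case, $t_1$ eventually lies in $J$, because $\tau_0\in J$. In both cases $f$ is nonincreasing from $J$ onwards, and therefore $\bar f_3\le\bar f_2$ eventually. The mirrored observation gives $\tau_2<\tau_3$ and $\bar f_3\to\lambda$. Hence $[\tau_1,\tau_3]\subset J$ and $M(-h|_J)\ge x$. This settles the descending case.

In the modal case we have shown that $[\tau_0,\tau_3]\subset J$ and $\sigma_2\le\min(\sigma_1,\sigma_3)$. Both rises and the fall therefore exceed $x$ at the bounded level $\sigma_2$. In the limit, $D(h|_J)\ge x$. ∎

By Lemma 2.1 and (P2),
$$T_n=D\big(\mathbb G_n\circ F^{(n)}+\sqrt n\,\delta_nF\big)$$
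on $[0,1]$. By the Skorokhod representation we may assume that $\mathbb G_n\circ F^{(n)}$ converges uniformly to $W^0\circ F^{(\infty)}$, where $W^0$ is a Brownian bridge.

In (ii) and (iii), $F^{(\infty)}$ is the identity, and the assertions follow from (P2).

In (i), (P2) and Lemma A.1 give $T_n\to\sup_J\mu_J(W^0\circ F^{(\infty)})$. The function $F^{(\infty)}$ is affine on each plateau. Up to affine functions, the restrictions of $W^0\circ F^{(\infty)}$ to different plateaus are therefore independent Brownian motions, run for times $p_J$. Brownian scaling gives the stated law.

The last assertion of the theorem follows from (P2) and Lemma A.1. ∎

### A.4. Proofs of Corollaries 3.2 and 4.2

By (P1), $\mathsf D\le\mathsf M$. A concave tent $h$ of height $2x$ has $D(h)=0$ and $M(h)=2x$. Since Wiener measure has full support, (P2) gives $\mathbb P(\mathsf D<x<\mathsf M)>0$. As $\mathsf M$ has no atoms,
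$$\mathbb P(\mathsf M>x)>\mathbb P(\mathsf D\ge x)\qquad\text{for all }x>0. \tag{A.1}$$
By Theorem 3.1(i), a two-step density with mass $p$ on its lower step has $\liminf\mathbb P(T_n>x)\ge\mathbb P(\sqrt p\,\mathsf M>x)$. Taking $p$ close to one proves Corollary 3.2.

Full support also shows that the support of $\mathsf D$ is $[0,\infty)$, so $x_{n,\alpha}\to x_\alpha$. Moreover $x_\alpha>0$, since $\mathsf D>0$ a.s. Theorem 4.1(ii) and the continuity of the law of $\mathsf M$ give $S(\alpha)\ge\mathbb P(\mathsf M>x_\alpha)$, with equality if $x_\alpha^2>1.1$. By (A.1), this probability exceeds $\mathbb P(\mathsf D\ge x_\alpha)\ge\alpha$.

As $\alpha\to0$, Theorem 3.3(ii) gives $\alpha\sim\frac{27}4e^{-4x_\alpha^2}$, and Lemma 2.2 gives $S(\alpha)\sim4e^{-2x_\alpha^2}$. Hence
$$S(\alpha)\sim4\sqrt{4\alpha/27}=\frac8{3\sqrt3}\sqrt\alpha .\qquad∎$$
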